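\documentclass[12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\tP}{\widetilde P}
\newcommand{\tp}{\tilde p}

\begin{document}
\title{The sharp Severi inequality for surfaces without Albanese involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{Main result}
All varieties in this paper are complex. Let $S$ be a smooth minimal surface of general type. A morphism $\psi$ defined on $S$ is \textit{composed with an involution} if $\psi\circ\sigma=\psi$ for some automorphism $\sigma$ of $S$ of order two. We are interested in surfaces whose Albanese map is generically finite and is not composed with an involution.

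The simplest such surfaces are triple covers. Take an ample line bundle $L$ on an abelian surface $A$ and sections $u\in H^0(L^{2})$, $v\in H^0(L^{3})$. Let $X$ be the surface in the total space of $L$ given by
\begin{equation}\label{cubic}
z^3+uz+v=0.
\end{equation}
Suppose that $X$ has at most rational double points, which is the case for general $u$ and $v$. Then $K_X$ is the pull-back of $2L$, the direct image of $\OO_X$ is $\OO_A\oplus L^{-1}\oplus L^{-2}$, and $X\to A$ is the Albanese map. The minimal resolution $S$ of $X$ thus has
$$
K_S^2=12L^2,\qquad \chi(\OO_S)=\frac52L^2 .
$$

We show that these surfaces, and no others, minimize the ratio $K^2_S/\chi(\OO_S)$.

\begin{theorem}\label{main}
Let $S$ be a smooth minimal surface of general type and of maximal Albanese dimension. If the Albanese map of $S$ is not composed with an involution, then
$$
K_S^2\ge \frac{24}{5}\chi(\OO_S).
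$$
Equality holds if and only if the canonical model of $S$ is a triple cover of an abelian surface of the form \eqref{cubic}.
\end{theorem}

The theorem applies, for instance, whenever the Albanese map has odd degree onto its image. Nothing is assumed about its degree, its monodromy or the curves that it contracts, beyond the absence of an involution.

With no hypothesis on involutions one has the Severi inequality $K_S^2\ge4\chi(\OO_S)$, proved by Pardini \cite{Pa}. The surfaces attaining it are double covers of abelian surfaces \cite{BPS1,LZ}. Under the hypothesis of Theorem \ref{main}, Lu and Zuo \cite{LZ} obtained
$$
K_S^2\ge\frac92\chi(\OO_S).
$$
This is the best previous bound that we know of, and $9/2$ is the threshold in the later work \cite{Co,DLL}. Barja, Pardini and Stoppino \cite[Introduction]{BPS2} extended it to the inequality $K^n\ge\frac94n!\chi(K)$ in dimension $n$, and left open whether the constant is sharp. Theorem \ref{main} settles this for surfaces. We do not treat $n\ge3$, where triple covers show that the best constant is at most $3\cdot2^n n!/(2^n+1)$.

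For a birational Albanese map, Du, Jiang, Ling and L\"u \cite{DJLL} have recently proved Reid's conjecture $K_S^2\ge6\chi(\OO_S)$, and our proof builds on their method. We also note that $24/5$ is the limit of Stankova's bound $24(g-1)/(5g+1)$ for the slope of semistable trigonal fibrations \cite{St}.

\subsection{Idea of the proof}
Let $f:X\to B$ be a finite morphism from a normal surface onto a smooth one, and let $S$ be the minimal resolution of $X$. The ordered pairs of distinct points in the fibers of $f$ form a surface, on which the diagonal cuts out a divisor $D_f$. It is shown in \cite{DJLL} that $c(f)+D_f^2\ge0$, where $c(f)$ is $K_S^2-c_2(S)$ up to terms coming from $B$.

We would like to bound $D_f^2$ from above by the Hodge index theorem, one component at a time. (The index theorem was applied to fiber products of covers by Kulikov \cite{Ku}, in his work on Chisini's conjecture.) This gives a bound in terms of $K_X^2$. Unfortunately $K_X^2>K_S^2$ as soon as $X$ has a singularity worse than a rational double point, and the relative size of this error does not decrease on \'etale covers.

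Our main step, Proposition \ref{key}, replaces $D_f$ by effective divisors whose direct images are bounded by the ramification divisor on $S$ itself. We follow the three reductions of \cite{DJLL}: projection, specialization and normalized blow-up. The new points are the construction of these divisors and the use of norms to carry them through a specialization in which the surface of pairs may become reducible. The index theorem then gives an inequality for covers of the plane, Corollary \ref{plane}. Its extra terms disappear in the limit over Albanese liftings, as in \cite{Pa}.

\section{Preliminaries}
Intersection numbers on a normal surface $P$ are those of Mumford \cite{Mu}. If $b:\tP\to P$ is a resolution and $\Gamma$ is a $\mathbb Q$-divisor on $\tP$, then
\begin{equation}\label{mumford}
\Gamma^2\le (b_*\Gamma)^2,
\end{equation}
with equality when $\Gamma$ is the numerical pull-back of $b_*\Gamma$.

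\subsection{The surface of pairs}
By a \textit{cover} we mean a finite surjective morphism $f:X\to B$ from a normal projective surface to a smooth projective surface. It is flat, because $X$ is Cohen--Macaulay. Let $d$ be its degree, $\pi:S\to X$ the minimal resolution, and $\phi=f\circ\pi$. Let $R_f\sim K_S-\phi^*K_B$ be the ramification divisor of $\phi$. Note that $R_f$ is a divisor on $S$. Put
$$
c(f)=K_SR_f-c_2(S)+d\,c_2(B).
$$

As in \cite{DJLL}, let $P_f$ be the normalization of the union of the components of $X\times_BX$ other than the diagonal. It need not be connected. It has two finite projections $p_1,p_2$ to $X$, of degree $d-1$, and an involution $\iota$ exchanging them. Let $D_f$ be the divisorial part of the scheme-theoretic inverse image of the diagonal in $P_f$.

At a general point of a ramification curve, $f$ has the form $(u,v)\mapsto(u,v^e)$. Each of the $e-1$ branches $v'=\zeta v$, with $\zeta^e=1$ and $\zeta\ne1$, contributes once to $D_f$. Hence
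\begin{equation}\label{push}
p_{1*}D_f=\pi_*R_f .
\end{equation}
On the part of the ramification curve where $X$ is smooth and $df\ne0$, the kernel of $df$ is a line bundle $\mathcal K_f$. The following is a form of the double point formula; compare \cite[Section 2]{DJLL}.

\begin{lemma}\label{double}
Let $f:X\to B$ be a cover.
\begin{itemize}
\item[(1)] Let $P'$ be a union of components of $P_f$ and $D'$ the part of $D_f$ on $P'$. Suppose that $X$ is smooth at $x$ and $df_x\neq0$ whenever $(x,x)$ lies in the image of $P'$. Then $D'$ is Cartier, and $D'^2$ is the degree of $\mathcal K_f$ on the cycle $p_{1*}D'$.
\item[(2)] If $X$ is smooth and $df$ vanishes nowhere, then the degree of $\mathcal K_f$ on $R_f$ is $-c(f)$. In particular $D_f^2=-c(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
Near a point $x$ as in (1), write $f(u,v)=(u,F(u,v))$. On $P'$ we have $u=u'$, so the ideal of the diagonal is generated by $v-v'$. The natural surjection $p_1^*\Omega_X|_{D'}\to\OO_{D'}(-D')$ factors through $p_1^*\Omega_{X/B}$. On each component of $D'$ it therefore identifies $\OO(-D')$ with $p_1^*\mathcal K_f^{\vee}$. This gives (1).

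For (2), let $\xi=c_1(\OO(1))$ on the bundle of tangent lines of $X$. By the same local form, the zero scheme of $\OO(-1)\to f^*T_B$ maps isomorphically onto $R_f$, and $\OO(-1)$ restricts to $\mathcal K_f$. The class of this scheme is $\xi^2-\xi f^*K_B+f^*c_2(B)$. The direct images of $\xi,\xi^2,\xi^3$ on $X$ are $1$, $K_X$ and $K_X^2-c_2(X)$. So $\xi$ has degree $c(f)$ on it.
\end{proof}

We call a cover $f:X\to\PP^2$ a \textit{general projection} if
\begin{itemize}
\item $df$ does not vanish at any smooth point of $X$;
\item for each singular point $x$, with $y=f(x)$, the ideal $\mathfrak m_y\OO_{X,x}$ is a reduction of $\mathfrak m_x$, and $f$ is \'etale at the other points of $f^{-1}(y)$.
\end{itemize}
If $\mathcal H$ is very ample on $X$, every geometric point of some dense open subset of $H^0(\mathcal H)^{\oplus3}$ defines a general projection. Indeed, the vanishing of $df$ at a given point imposes four conditions. Also, the members of the net through $x$ form a general pencil of hyperplanes through $x$. They have no common zero on the projectivized tangent cone, and Bertini's theorem applies away from $x$.

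\subsection{Two numerical estimates}
The first estimate comes from subtracting a curve repeatedly and passing to the moving part, as in \cite{Xi,YZ,Zh}. We will need that it does not change when the surface is blown up.

\begin{lemma}\label{sections}
Let $N$ and $H$ be base point free divisors on a smooth connected projective surface, with $H^2>0$. Then
$$
h^0(N)\le\frac12N^2+2NH+1.
$$
\end{lemma}

\begin{proof}
Let $r$ be the largest integer with $h^0(N-rH)>0$. After blowing up, we may assume that the moving part $N_i$ of $|N-iH|$ is free for $0\le i\le r$. Put $d_i=N_iH$. Restriction to a general member of $|H|$, which is smooth and irreducible, gives
$$
h^0(N-iH)-h^0(N-(i+1)H)\le d_i+1.
$$
The class $N_i-N_{i+1}-H$ is effective. Hence $d_i\ge d_{i+1}+1$ and
$$
N_i^2-N_{i+1}^2\ge H(N_i+N_{i+1})\ge2d_{i+1}.
$$
So $r\le d_0$ and $N^2\ge2(d_1+\cdots+d_r)$. Now sum over $i$.
\end{proof}

The second estimate is where the hypothesis on involutions enters. Let $S$ be a minimal surface of general type and $\psi:S\to V$ a morphism which is generically finite onto its image. Consider the components of $S\times_VS$ which dominate $S$ and differ from the diagonal. Let $\tP=\coprod\tP_\lambda$ be an $\iota$-equivariant resolution of their union, with projections $\tp_1,\tp_2$ to $S$. Let $k_\lambda$ be the degree of $\tp_1$ on $\tP_\lambda$.

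\begin{lemma}\label{index}
Suppose that $\psi$ is not composed with an involution. Let $M$ be a nef and big class on $S$, invariant under the automorphisms of $S$ over $V$. Let $\Gamma=\sum\Gamma_\lambda$ be an effective $\iota$-invariant $\mathbb Q$-divisor on $\tP$, and put $r_\lambda=\Gamma_\lambda\cdot\tp_1^*M$. If $\sum r_\lambda\le M^2$, then
$$
\Gamma^2\le\frac12M^2.
$$
If equality holds, then $\sum r_\lambda=M^2$ and $\sum_{r_\lambda>0}k_\lambda=2$.
\end{lemma}

\begin{proof}
All $r_\lambda$ are nonnegative. We claim that $r_\lambda\le\frac12k_\lambda M^2$. This is clear if $k_\lambda\ge2$.

If $k_\lambda=1$, then $\tP_\lambda$ is birational to the graph of a birational self-map $\sigma\neq\mathrm{id}$ of $S$ over $V$. Since $S$ is minimal of general type, $\sigma$ is an automorphism. By hypothesis $\sigma\ne\sigma^{-1}$, so $\tP_\mu=\iota(\tP_\lambda)$ is a different component. Moreover
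$$
r_\mu=\Gamma_\lambda\cdot\tp_2^*M=\Gamma_\lambda\cdot\tp_1^*\sigma^*M=r_\lambda .
$$
Hence $2r_\lambda\le M^2$, and the claim holds.

The Hodge index theorem on $\tP_\lambda$ now gives
$$
\Gamma_\lambda^2\le\frac{r_\lambda^2}{k_\lambda M^2}\le\frac{r_\lambda}2,
$$
and the inequality follows. Equality forces $\sum r_\lambda=M^2$, and $r_\lambda=\frac12k_\lambda M^2$ whenever $r_\lambda>0$.
\end{proof}

\section{A refined double point inequality}
Let $f:X\to B$ be a cover. A \textit{model} of $P_f$ is an $\iota$-equivariant resolution $b:\tP\to P_f$ on which the projections lift to morphisms $\tp_1,\tp_2:\tP\to S$.

\begin{defi}
A $\mathbb Q$-divisor $\Gamma$ on a model of $P_f$ is \textit{admissible} if
\begin{itemize}
\item[(A1)] $\Gamma$ is effective, $\iota$-invariant and supported over the diagonal of $X$;
\item[(A2)] $b_*\Gamma\le D_f$;
\item[(A3)] $\tp_{1*}\Gamma\le R_f$.
\end{itemize}
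An \textit{admissible sequence} is a sequence of admissible divisors $\Gamma_j$, on models depending on $j$, such that $b_*\Gamma_j\to D_f$ coefficientwise. Let $\gamma(f)$ be the supremum of $\limsup\Gamma_j^2$ over all admissible sequences, or $-\infty$ if there are none.
\end{defi}

By \eqref{mumford}, we have
\begin{equation}\label{gammaD}
\gamma(f)\le D_f^2.
\end{equation}
The essential condition is (A3), which the numerical pull-back of $D_f$ can violate along the exceptional curves of $\pi$.

Let $s(X)$ be the number of singular points of $X$ which are not rational double points.

\begin{prop}\label{key}
For every cover $f:X\to B$,
$$
c(f)+\gamma(f)\ge\frac12s(X).
$$
\end{prop}

The proof rests on three lemmas. The computations of $c$ in the first and the third, and the inequality $\tau\ge0$ in the third, are those of \cite[Lemma 2.1 and Proposition 3.1]{DJLL}. We include them for completeness.

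\begin{lemma}\label{project}
Let $h:B\to\PP^2$ be given by three general sections of a very ample line bundle, and let $g=h\circ f$. Then
$$
c(f)+\gamma(f)\ge c(g)+\gamma(g).
$$
\end{lemma}

\begin{proof}
Let $\Sigma\subset X$ be the finite set where $X$ is singular or $df=0$. Being general, $h$ is \'etale at $f(\Sigma)$ and at the generic points of the branch curve of $f$, and $dh$ vanishes nowhere. Also $dg\ne0$ outside $\Sigma$. Indeed, the locus where $df$ has rank one has dimension at most one, and at each of its points the vanishing of $dg$ imposes two conditions on $h$.

We have $R_g=R_f+\phi^*R_h$. We also have $P_g=P_f\sqcup P'$, and correspondingly $D_g=D_f+D'$. If $(x,x)$ is in the image of $P_f$, then $f$ is not \'etale at $x$. If it is in the image of $P'$, then $h$ is not \'etale at $f(x)$. So Lemma \ref{double}(1) applies to $P'$, and $p_{1*}D'=f^*R_h$ by \eqref{push}.

Along $R_h$, the image of $dh$ is a line bundle $\Lambda$. Along $f^{-1}(R_h)$, the image of $dg$ is $f^*\Lambda$. Thus $\mathcal K_h=-K_B-\Lambda$ and $\mathcal K_g=-K_X-f^*\Lambda$ on these curves. By Lemma \ref{double},
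$$
D'^2=-d\,c(h)-R_f\cdot\phi^*R_h .
$$
The definition of $c$ gives $c(g)=c(f)+d\,c(h)+R_f\cdot\phi^*R_h$. Therefore
$$
c(g)+D'^2=c(f).
$$

Take an admissible sequence for $g$, and write it as $\Gamma_j+\Gamma_j'$ according to the decomposition of $P_g$. The divisor $\tp_{1*}\Gamma_j$ is at most $R_g$ and lies over the locus where $f$ is not \'etale. It has no component in common with $\phi^*R_h$, so it is at most $R_f$. Hence $(\Gamma_j)$ is an admissible sequence for $f$. By \eqref{mumford}, $\limsup\Gamma_j'^2\le D'^2$. Thus $\gamma(g)\le\gamma(f)+D'^2$.
\end{proof}

For the next lemma, note that the algebraic closure $\Omega$ of the function field of a complex curve is isomorphic to $\mathbb C$ as a field. All our definitions and results therefore apply over $\Omega$.

\begin{lemma}\label{specialize}
Let $\mathcal H$ be an ample line bundle on $X$ and $(T,0)$ a smooth pointed curve. Let $f_t:X\to\PP^2$, $t\in T$, be a family of covers given by triples of sections of $\mathcal H$, with geometric generic member $f_\Omega$. Then
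$$
\gamma(f_0)\ge\gamma(f_\Omega).
$$
\end{lemma}

\begin{proof}
Write $H$ for the pull-back of a line to any of the surfaces involved. The number $\rho=R_{f_t}H=D_{f_t}H$ does not depend on $t$, and $H^2=d(d-1)$ on each $P_{f_t}$. An admissible divisor $\Gamma$ satisfies $\Gamma H\le\rho$. Hence $\Gamma^2\le\rho^2$, by the index theorem on each component. Since $H$ is ample on $P_{f_t}$, admissible divisors $\Gamma_j$ form an admissible sequence exactly when $\Gamma_jH\to\rho$.

We will prove the following claim: given $\Gamma$ admissible for $f_\Omega$, an integer $k\ge1$ and $\epsilon>0$, there is $\Gamma_0$ admissible for $f_0$ with
\begin{equation}\label{claim}
(\Gamma_0+kH)^2\ge(\Gamma+kH)^2-\epsilon.
\end{equation}
This suffices. Indeed, we may assume that $\gamma(f_\Omega)$ is finite. For each $k$, choose $\Gamma$ with $\Gamma^2+2k\,\Gamma H\ge\gamma(f_\Omega)+2k\rho-1/k$, and take $\epsilon=1/k$. Then
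$$
\rho^2\ge\Gamma_0^2\ge\gamma(f_\Omega)+2k(\rho-\Gamma_0H)-\frac2k.
$$
As $k\to\infty$, the divisors $\Gamma_0$ form an admissible sequence, and the lemma follows.

\textbf{Step 1: a limit linear system.}
After a finite base change of $T$, the divisor $\Gamma$ and its model $\tP$ are defined over $\mathbb C(T)$. For divisible $j$, consider the $\mathbb C(T)$-vector space
$$
W_j=H^0(\tP,j\Gamma+jkH),
$$
whose elements we regard as rational sections of $\OO(jkH)$. As $\Gamma+kH$ is effective, Riemann--Roch gives
\begin{equation}\label{lower}
\dim W_j\ge\frac{j^2}2(\Gamma+kH)^2-O(j).
\end{equation}

Let $\mathfrak o=\OO_{T,0}$, with uniformizer $\varpi$. Let $\mathcal P$ be the normalization of the union of the components of $X_{\mathfrak o}\times_{\PP^2_{\mathfrak o}}X_{\mathfrak o}$ other than the diagonal. It is finite over $X_{\mathfrak o}$. It is \'etale over the generic point of the special fiber, because $f_0$ is generically \'etale. So the special fiber of $\mathcal P$ is generically reduced, and its normalization is $P_{f_0}$. Let $\mathcal I\subset\OO_{\mathcal P}$ be the ideal generated by that of the diagonal.

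Let $\mathcal W_j\subset W_j$ consist of the sections which are regular at the generic points of the special fiber. By (A2) and the normality of $\mathcal P$,
$$
\mathcal W_j\subset\operatorname{Hom}(\mathcal I^j,\OO_{\mathcal P}(jkH)).
$$
Thus $\mathcal W_j$ is a free $\mathfrak o$-module of rank $\dim W_j$. An element vanishing at all generic points of the special fiber is divisible by $\varpi$. Hence $W_{j,0}=\mathcal W_j/\varpi\mathcal W_j$ is a space of rational sections of $\OO(jkH)$ on $P_{f_0}$, of the same dimension as $W_j$. It has the following properties:
\begin{itemize}
\item[(a)] it is $\iota$-invariant and contains $H^0(\PP^2,\OO(jk))$;
\item[(b)] its elements become regular after multiplication by $\mathcal I^j\OO_{P_{f_0}}$;
\item[(c)] for $w_0\in W_{j,0}$, the poles on $S$ of the norm $\operatorname{Nm}(w_0)$ along $p_1$ are bounded by $jR_{f_0}$.
\end{itemize}
Only (c) needs an argument. Let $J$ be the Jacobian determinant of $S_{\mathfrak o}\to\PP^2_{\mathfrak o}$, and lift $w_0$ to $w\in\mathcal W_j$. By (A3), $\operatorname{Nm}(w)J^j$ is regular on the generic fiber of $S_{\mathfrak o}$. It is also regular at the generic point of the special fiber, and hence everywhere. Since $\mathcal P$ is \'etale over that point, the norm commutes with restriction. So $\operatorname{Nm}(w_0)J_0^j$ is regular on $S$, where $\operatorname{div}J_0=R_{f_0}$.

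\textbf{Step 2: its divisor of poles.}
Choose a model of $P_{f_0}$ on which $W_{j,0}$ generates an invertible sheaf of rational sections of $\OO(jkH)$. Write this sheaf as $\OO(j\Gamma_0+jkH)$. By (a) and (b), $\Gamma_0$ satisfies (A1) and (A2).

Only finitely many prime divisors of the model dominate a component of $\tp_{1*}\Gamma_0$, and a general $w_0\in W_{j,0}$ generates the sheaf at all their generic points. So along each component of $\tp_{1*}\Gamma_0$, the order of the pole of $\operatorname{Nm}(w_0)$ is the coefficient of $j\,\tp_{1*}\Gamma_0$. By (c), $\Gamma_0$ satisfies (A3).

Finally, $j(\Gamma_0+kH)$ is base point free, and its intersection with $H$ is at most $j(\rho+kd(d-1))$. Lemma \ref{sections}, applied to each component, gives
$$
\dim W_{j,0}\le\frac{j^2}2(\Gamma_0+kH)^2+O(j),
$$
with an implied constant depending only on $\rho$, $k$ and $d$. Together with \eqref{lower}, this proves \eqref{claim} for large $j$.
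\end{proof}

Now let $f:X\to\PP^2$ be a general projection, $x$ a singular point of $X$, and $y=f(x)$. Let $B'$ be the blow-up of $\PP^2$ at $y$, and $f':X'\to B'$ its normalization in $\mathbb C(X)$. Then $X'$ is obtained from $X$ by blowing up $x$ and normalizing, and by blowing up the other points of $f^{-1}(y)$, which are smooth.

\begin{lemma}\label{blowup}
We have
$$
c(f)+\gamma(f)\ge c(f')+\gamma(f').
$$
If $x$ is not a rational double point, one can add $1/2$ to the right-hand side.
\end{lemma}

\begin{proof}
Let $m\ge2$ be the local degree of $f$ at $x$, and let $S'$ be the minimal resolution of $X'$. The morphism $S'\to S$ consists of $\beta\ge0$ blow-ups over $x$, and one blow-up at each of the other $d-m$ points over $y$. The exceptional curve $E$ of $B'$ pulls back to
$$
Z+E_1+\cdots+E_{d-m}
$$
on $S'$, where the $E_i$ are $(-1)$-curves and $\OO_{S'}(-Z)=\mathfrak m_x\OO_{S'}$. In particular $Z^2=-m$. Put $\kappa=K_{S'}Z$. The blow-up formulas give
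\begin{equation}\label{cchange}
c(f)=c(f')+2\beta+\kappa-m,\qquad R_{f'}Z=\kappa+m.
\end{equation}

Let $C\subset X$ be the inverse image of a general line through $y$. It is reduced, and smooth away from $x$. Its strict transform $C'\sim H-Z-\sum E_i$ on $S'$ is its normalization, where $H$ is the pull-back of a line. By flatness, $-2\chi(\OO_C)=(K_S+H)H$. Adjunction then shows that $\OO_{C'}/\OO_C$ has length $(\kappa+m)/2$. This quotient surjects onto $\OO_{C'\cap Z}/\mathbb C$, which has length $m-1$. Thus
\begin{equation}\label{kappa}
\kappa=m-2+2\tau\qquad\text{for an integer }\tau\ge0.
\end{equation}

Let $\tP$ be a model of $P_{f'}$, with first projection $\tp_1':\tP\to S'$. It is also a model of $P_f$. The pull-back of $E$ to $\tP$ splits into disjoint parts, indexed by pairs of points of $f^{-1}(y)$. Let $G$ be the part over $(x,x)$. It is effective and $\iota$-invariant.

Let $U$ be the connected component containing $x$ of the inverse image of a small ball around $y$. The part of $\tP$ over $U\times U$ is proper of degree $m-1$ over $U$, and $G=\tp_1'^*Z$ there. Hence
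$$
\tp'_{1*}G=(m-1)Z,\qquad G^2=-m(m-1).
$$

Given an admissible sequence $\Gamma_j'$ for $f'$, put
$$
\Gamma_j=\Gamma_j'+\frac{1}{m-1}G.
$$
Condition (A1) for $f$ is clear. The morphism $P_{f'}\to P_f$ is an isomorphism outside a finite subset of $P_f$, and $G$ lies over this subset. So (A2) holds, and the direct images of $\Gamma_j$ on $P_f$ tend to $D_f$. Furthermore,
$$
\tp'_{1*}\Gamma_j\le R_{f'}+Z.
$$
The right-hand side is at most the ramification divisor of $S'\to\PP^2$, whose direct image on $S$ is $R_f$. Thus $(\Gamma_j)$ is an admissible sequence for $f$.

Since $\Gamma'_j$ lies over the diagonal, $\Gamma_j'G=\tp'_{1*}\Gamma_j'\cdot Z$. Since $Z$ is the pull-back of a Cartier divisor on $X'$, this number tends to $R_{f'}Z=\kappa+m$ by \eqref{push}. Therefore
$$
\Gamma_j^2-\Gamma_j'^2\longrightarrow\frac{2\kappa+m}{m-1}.
$$
Using \eqref{cchange} and \eqref{kappa}, we get
$$
c(f)+\gamma(f)\ge c(f')+\gamma(f')+2\beta+2\tau+\frac{m-2+4\tau}{m-1}.
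$$
The sum of the last three terms is nonnegative. It is at least $1/2$ unless $\beta=\tau=0$ and $m=2$. In that case $S'=S$ over $x$, the support of $Z$ is $\pi^{-1}(x)$, and $K_SZ=0$. As $K_S$ is $\pi$-nef, all components of $Z$ are $(-2)$-curves, and $x$ is a rational double point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Zariski's theorem \cite{Za}, a normal surface can be resolved by finitely many normalized blow-ups at singular points. Let $\nu(X)$ be the least number needed. We argue by induction on $\nu(X)$, for all $X$ at once.

Suppose first that $f$ is a general projection. If $X$ is smooth, the pull-back of $D_f$ is admissible, and $c(f)+\gamma(f)=0$ by Lemma \ref{double} and \eqref{gammaD}. Otherwise let $x$ be the first center in a shortest resolution. Then $\nu(X')<\nu(X)$, and the result follows from Lemma \ref{blowup}.

Suppose next that $B=\PP^2$ and that $f^*\OO(1)$ is very ample. Join the triple of sections defining $f$ to a general triple by a line. Near $f$ this gives a family as in Lemma \ref{specialize}, with $f_0=f$ and with $f_\Omega$ a general projection. We have $c(f_\Omega)=c(f)$, $s(X_\Omega)=s(X)$ and $\nu(X_\Omega)\le\nu(X)$. So the previous case and Lemma \ref{specialize} give the result.

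In general, choose a very ample line bundle on $B$ whose pull-back to $X$ is very ample, and apply Lemma \ref{project}.
\end{proof}

\begin{coro}\label{plane}
Let $S$ be a minimal surface of general type and $\phi:S\to\PP^2$ a surjective morphism which is not composed with an involution. Let $S\to X\to\PP^2$ be its Stein factorization and $H=\phi^*\OO(1)$. Then
$$
5K_S^2-24\chi(\OO_S)+12K_SH+15H^2\ge s(X).
$$
\end{coro}

\begin{proof}
Let $f:X\to\PP^2$ be the finite part. The surface $S$ is the minimal resolution of $X$. The class $R_f\sim K_S+3H$ is nef and big, and it is invariant under the automorphisms over $\PP^2$. By (A1) and (A3), Lemma \ref{index} applies to every admissible divisor, with $M=R_f$. Hence
$$
2\gamma(f)\le(K_S+3H)^2.
$$
By Noether's formula,
\begin{equation}\label{cplane}
c(f)=2K_S^2-12\chi(\OO_S)+3K_SH+3H^2.
\end{equation}
Now apply Proposition \ref{key}.
\end{proof}

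\section{Behavior under Albanese liftings}
Let $S$ be a minimal surface of general type and of maximal Albanese dimension, with irregularity $q$. Let
$$
S\xrightarrow{\ \pi\ }X\xrightarrow{\ \alpha\ }A
$$
be the Stein factorization of its Albanese map. Base change by the multiplication $\mu_l$ by a positive integer $l$ gives
$$
\xymatrix{S_l\ar[r]\ar[d]&X_l\ar[r]^{\alpha_l}\ar[d]&A\ar[d]^{\mu_l}\\
S\ar[r]&X\ar[r]^{\alpha}&A}
$$
The surface $S_l$ is connected, because $\pi_1(S)\to\pi_1(A)$ is surjective. It is minimal of general type. The numbers $K^2$, $\chi$ and $s$ are multiplied by $l^{2q}$.

Fix a very ample line bundle $\mathcal A$ on $A$, and let $H_l$ be its pull-back to $S_l$ along the top row. Since $\mu_l^*\mathcal A$ is numerically equivalent to $l^2\mathcal A$,
\begin{equation}\label{scale}
K_{S_l}H_l=l^{2q-2}K_SH_1,\qquad H_l^2=l^{2q-4}H_1^2.
\end{equation}
Three general sections of $\mathcal A$ define a cover $f_l:X_l\to\PP^2$.

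Let $Q$ be the normalization of the union of the two-dimensional components of $X\times_AX$ other than the diagonal. Define the divisor $D$ on $Q$ in the same way as $D_f$. Define $Q_l$ and $D_l$ likewise for $\alpha_l$. Then $Q_l$ is the base change of $Q$ by $\mu_l$, and $D_l$ is the pull-back of $D$.

The following lemma is a variant of \cite[Lemma 3.3]{LZ}.

\begin{lemma}\label{noinvolution}
Suppose that the Albanese map of $S$ is not composed with an involution. Then for every large prime $l$, neither is $S_l\to\PP^2$.
\end{lemma}

\begin{proof}
Each component $Q_\lambda$ of $Q$ is finite and surjective over $X$. So the image of $\pi_1(Q_\lambda)$ in $\pi_1(A)$ has finite index. Let $l$ be prime to all these indices. Then the base change of each $Q_\lambda$ is connected, and these are the components of $Q_l$.

The group $\operatorname{Aut}(S_l)$ is finite, and three general sections of $\mathcal A$ separate any given pair of distinct points of $A$. Hence every automorphism of $S_l$ over $\PP^2$ is an automorphism over $A$. An involution of this kind would give an $\iota$-invariant component of $Q_l$ of degree one over $X_l$. The corresponding $Q_\lambda$ would be $\iota$-invariant and of degree one over $X$. It would define an involution of $S$ over $A$, contrary to the hypothesis.
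\end{proof}

The next lemma is needed only for the case of equality. The use of the difference map is taken from \cite[Lemma 4.1]{DJLL}.

\begin{lemma}\label{limit}
We have $D^2\ge12\chi(\OO_S)-2K_S^2$.
\end{lemma}

\begin{proof}
The surface $Q_l$ is a union of components of $P_{f_l}$. Let $P'$ be any other component, and suppose that the part $D'$ of $D_{f_l}$ on it is nonzero. The map $\alpha_lp_1-\alpha_lp_2:P'\to A$ sends $D'$ to the origin and is not identically zero. So $D'$ is orthogonal to a nonzero nef class, and $D'^2\le0$ by the index theorem. Therefore
$$
D_{f_l}^2\le D_l^2=l^{2q}D^2.
$$
By Proposition \ref{key} and \eqref{gammaD}, $c(f_l)+l^{2q}D^2\ge0$. Divide by $l^{2q}$ and let $l\to\infty$, using \eqref{cplane} and \eqref{scale}.
\end{proof}

\section{Proof of Theorem \ref{main}}
Let $S$ be as in Theorem \ref{main}, and keep the notation of Section 4. By Lemma \ref{noinvolution}, Corollary \ref{plane} applies to $S_l$ for all large primes $l$. With \eqref{scale}, it reads
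$$
5K_S^2-24\chi(\OO_S)+\frac{12K_SH_1}{l^2}+\frac{15H_1^2}{l^4}\ge s(X).
$$
In the limit we obtain
\begin{equation}\label{final}
5K_S^2-24\chi(\OO_S)\ge s(X)\ge0,
\end{equation}
which proves the inequality.

We saw in the introduction that the surfaces \eqref{cubic} attain equality. Conversely, assume from now on that $5K_S^2=24\chi(\OO_S)$. By \eqref{final}, $X$ has only rational double points. Being finite over $A$, it contains no rational curve. So $X$ is the canonical model of $S$, and $K_X$ is an ample Cartier divisor.

\textbf{Step 1: $A$ is a surface.}
Let $Y$ be the normalization of $\alpha(X)$. As in \eqref{push}, $R=p_{1*}D$ is the ramification divisor of $X\to Y$. Hence every $2$-form pulled back from $A$ vanishes on $R$. Some of these forms are nonzero, so $K_XR\le K_X^2$.

We can thus apply Lemma \ref{index} to the numerical pull-back of $D$, with $V=A$ and $M=K_S$. It gives $D^2\le\frac12K_S^2$, while Lemma \ref{limit} gives $D^2\ge\frac12K_S^2$. So equality holds in Lemma \ref{index}, and we conclude that
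\begin{itemize}
\item[(i)] $K_XR=K_X^2$;
\item[(ii)] the components of $Q$ on which $D\ne0$ have total degree two over $X$.
\end{itemize}
By (i), every nonzero $2$-form pulled back from $A$ has divisor exactly $R$. These forms are therefore proportional, which means that the tangent plane of $\alpha(X)$ is constant. So $\alpha(X)$ is a translate of an abelian surface. As it generates $A$, we get $\alpha(X)=A$.

\textbf{Step 2: $\alpha$ has degree three.}
Let $d=\deg\alpha$. Form a graph on a general fiber of $\alpha$ by joining two points when the pair lies on a component of $Q$ with $D\ne0$. The monodromy group acts on this graph, and every vertex has two neighbors by (ii). Two points in the same orbit of a local monodromy around the branch curve are always joined.

It follows that each local monodromy preserves every connected component of the graph. The set of connected components therefore defines a factorization $X\to A'\to A$ in which $A'\to A$ is unramified in codimension one, and hence \'etale. Since $\pi_1(X)\to\pi_1(A)$ is surjective, $A'=A$. Thus the graph is a $d$-gon.

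As $R\ne0$, some local monodromy is nontrivial, and each of its orbits consists of mutually adjacent vertices. If $d\ge5$, it must have order two, so it is a reflection or the half-turn. But each of these exchanges two nonadjacent vertices. If $d=4$, the half-turn commutes with the monodromy group and defines an involution of $X$ over $A$, which is excluded. Hence $d=3$.

\textbf{Step 3: the equation of $X$.}
We use the structure theorem for flat Gorenstein triple covers \cite{Mi,CE}. It says that if $\alpha_*\OO_X=\OO_A\oplus\mathcal E^\vee$, then $X$ embeds in the bundle $\PP(\mathcal E)$ of rank one quotients as a divisor of class $3\xi-c_1$, and $K_X=\xi|_X$. Here $\xi$ is the tautological class and $c_i=c_i(\mathcal E)$. We get
$$
K_X^2=2c_1^2-3c_2,\qquad\chi(\OO_X)=\frac12c_1^2-c_2.
$$
Our assumption becomes $9c_2=2c_1^2$. Then $c_1^2=\frac34K_X^2>0$, and $c_1^2-4c_2>0$. By Bogomolov's instability theorem \cite{Bo}, there is an exact sequence
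$$
0\longrightarrow N\longrightarrow\mathcal E\longrightarrow L\otimes\mathcal I_W\longrightarrow0,
$$
where $N$ and $L$ are line bundles, $W$ is a finite subscheme, and $N-L$ has positive square and positive degree on ample classes. On an abelian surface this means that $N-L$ is ample. The class $N+L=c_1$ is nef, because $2c_1$ is the class of the effective divisor $\alpha_*R$. Hence
$$
2N-L=\frac32(N-L)+\frac12(N+L)
$$
is ample.

The equation of $X$ is a map $\det\mathcal E\to\operatorname{Sym}^3\mathcal E$. Its composition with $\operatorname{Sym}^3\mathcal E\to L^3$ is nonzero. Otherwise the irreducible triple cover $X$ would contain the rational section of $\PP(\mathcal E)$ defined by $L$. So $2L-N$ is effective. Now
$$
0=9c_2-2c_1^2=(2L-N)(2N-L)+9\operatorname{length}W.
$$
This forces $W=\emptyset$ and $N\cong L^2$. In particular $L$ is ample. The sequence splits because $H^1(A,L)=0$, so $\mathcal E\cong L\oplus L^2$.

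The map $\det\mathcal E\to L^3$ is now an isomorphism. Hence $X$ is disjoint from the section defined by $L$. The complement of this section is the total space of $L$, and there $X$ has an equation
$$
z^3+a_1z^2+a_2z+a_3=0,\qquad a_i\in H^0(A,L^i).
$$
Replacing $z$ by $z-a_1/3$ brings it to the form \eqref{cubic}. This completes the proof of Theorem \ref{main}. \qed

\end{document}
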